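\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tA}{\tilde{\mathcal{A}}}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Rea}{Re}

\begin{document}

\title{Moment summability, the Borel map and nonzero proximate orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A weight sequence $\M$ that admits a nonzero proximate order is known to have a Borel--Laplace summation method. We prove the converse: if $\M$-summability is described by any moment method at all, then $\M$ admits a nonzero proximate order. In particular, this condition characterizes the existence of kernels of $\M$-summability. It splits into two one-sided estimates for the quotients of $\M$. For strongly regular sequences, the lower estimate is shown to be equivalent to the surjectivity of the asymptotic Borel map in the sector of critical opening. For uniform asymptotics we determine the openings of surjectivity for every weight sequence.
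\end{abstract}

\section{Introduction}

Let $\M=(M_p)_{p\in\N_0}$ be a weight sequence, that is, $M_0=1$ and the quotients $m_p=M_{p+1}/M_p$ are nondecreasing and tend to infinity. Put
$$
\om(\M)=\liminf_{p\to\infty}\frac{\log m_p}{\log p},\qquad M(t)=\sup_{p\in\N_0}\log\frac{t^p}{M_p},\qquad d_{\M}(t)=\frac{\log M(t)}{\log t}.
$$
A formal power series is $\M$-summable in a direction if it is the $\M$-asymptotic expansion of a function in a sector of opening greater than $\pi\om(\M)$ bisected by that direction. Extending the moment methods of W.~Balser \cite{Balser}, A.~Lastra, S.~Malek and J.~Sanz \cite{LMS15} showed how to recognize such series. One divides the $n$-th coefficient by the $n$-th moment $\mu_n$ of a kernel, and asks whether the new series converges and continues analytically, with suitable growth, in the given direction.

Their kernels are built from a nonzero proximate order. J.~Jim\'enez-Garrido, J.~Sanz and G.~Schindl determined when one is available.

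\begin{theo}[\cite{JSS17}, Th.\ 4.14]\label{thJSS}
For a weight sequence $\M$ the following are equivalent:
\begin{enumerate}
\item[(e)] $\M$ is equivalent to a weight sequence $\bL$ for which $d_{\bL}$ is a nonzero proximate order.
\item[(f)] $\M$ admits a nonzero proximate order.
\end{enumerate}
\end{theo}

A representation formula for $(m_p)$ was later added to this list (see \cite[Th.\ 2.2.19]{JG} and \cite[Sect.\ 2.3]{JKLS}), and (f) is the standing hypothesis of the multisummability theory in \cite{JKLS}. These results describe the scope of one construction. There are strongly regular sequences for which (f) fails \cite[Examples 4.16 and 4.18]{JSS17}, and it remained conceivable that other kernels, or other divisors $\mu_n$, would serve for them.

The main aim of this paper is to show that this never happens. Theorem~\ref{thMain} states that, for every weight sequence with $0<\om(\M)<\infty$, conditions (e) and (f) are equivalent to the existence of kernels of $\M$-summability. They are even equivalent to the following:
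\begin{enumerate}
\item[(m)] There are nonzero complex numbers $\mu_n$ such that $\sum a_nz^n$ is $\M$-summable in a direction $d$ exactly when $\sum a_nu^n/\mu_n$ converges and continues, with growth $O(e^{M(K|u|)})$ for some $K$, to an unbounded sector bisected by $d$.
\end{enumerate}
The $\mu_n$ need not be positive or be the moments of a function, and $\M$ is not assumed to be strongly regular.

The proof passes through the two conditions
$$
(h^-_\ga)\quad \inf_{k\in\N}\,\liminf_{p\to\infty}\frac{m_{kp}}{k^\ga m_p}>0,
\qquad\qquad
(h^+_\ga)\quad \sup_{k\in\N}\,\limsup_{p\to\infty}\frac{m_{kp}}{k^\ga m_p}<\infty .
$$
Together they are equivalent to (f), so they give a criterion of the kind requested in \cite[Remark 4.15]{JSS17}. That step is essentially a theorem of D.~Drasin and E.~Seneta \cite{DS}. The new point is that (m) forces both of them, with $\ga=\om(\M)$.

Condition $(h^-_\ga)$ also has a meaning of its own, concerning the asymptotic Borel map in a sector $S_\ga$ of opening $\pi\ga$. Let $\ga(\M)$ be the index of V.~Thilliez. For strongly regular sequences the map is surjective if $\ga<\ga(\M)$ \cite{Thilliez}, and it is not if $\ga>\ga(\M)$ \cite{JSS19}. For uniform asymptotics this was extended in \cite{JSS21}, using work of A.~Debrouwere \cite{Deb}, to sequences with $m_p\le D^{p+1}$. A constructive proof is in \cite{JMSS}, and for a weakening of this growth restriction see \cite{MC}. When $\ga=\ga(\M)$, surjectivity for nonuniform asymptotics is known under (f) \cite{Sanz}, but the general case is left open in \cite{JSS19} and \cite{JMSS}. We prove in Theorem~\ref{thBorel} that:
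\begin{itemize}
\item for uniform asymptotics and every weight sequence, the Borel map is surjective if and only if $\ga<\ga(\M)$;
\item for nonuniform asymptotics and sequences of moderate growth, it is surjective if and only if $(h^-_\ga)$ holds.
\end{itemize}
Example~\ref{exPM} shows that, in the nonuniform case, both answers occur at the critical opening, even among strongly regular sequences with $\ga(\M)=\om(\M)$.

\section{Preliminaries}

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. Throughout, $\M$ is a weight sequence.

\subsection{Weight sequences and proximate orders}

Let $\nu(t)=\#\{j\in\N_0:m_j\le t\}$, so that $\nu(t)>j$ if and only if $t\ge m_j$. It is classical \cite{Man} that
\begin{equation}\label{eqM}
M(t)=\int_0^t\nu(s)\,\frac{ds}{s},\qquad M_p=\sup_{t>0}t^pe^{-M(t)}=m_p^p\,e^{-M(m_p)} .
\end{equation}
For a weight sequence $\bL$ the corresponding objects are denoted by $\ell_p$, $L(t)$ and $\nu_{\bL}(t)$. Two sequences $\M$ and $\bL$ are \emph{equivalent} if $(M_p/L_p)^{1/p}$ lies between two positive constants.

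The sequence $\M$ has \emph{moderate growth}, (mg), if $M_{p+q}\le A^{p+q}M_pM_q$ for some $A$ and all $p,q$. By \cite[Lemma 5.3]{PV},
\begin{equation}\label{eqmg}
\text{(mg)}\iff \sup_{p}\frac{m_{2p}}{m_p}<\infty\iff \sup_{p\ge1}\frac{m_p}{M_p^{1/p}}<\infty .
\end{equation}
For $p=\nu(t)$ we have $M(t)=\log(t^p/M_p)$ and $t<m_p$. Hence (mg) implies $M(t)\le C\nu(t)$ for some $C$ and all $t$.

A positive sequence $(c_p)$ is \emph{almost increasing} if $c_p\le Cc_q$ for some $C$ and all $p\le q$. The index $\ga(\M)\in[0,\infty]$ is the supremum of those $\ga\ge0$ for which $(m_p/(p+1)^\ga)$ is almost increasing, and clearly $\ga(\M)\le\om(\M)$. The sequence $\M$ is \emph{strongly regular} precisely when it has (mg) and $\ga(\M)>0$; in that case $0<\om(\M)<\infty$. See \cite{Thilliez,JSSind}.

A \emph{nonzero proximate order} is a continuous, piecewise $C^1$ function $\rho(t)$, defined for large $t$, which has a limit in $(0,\infty)$ and satisfies $t\rho'(t)\log t\to0$. We say that $\M$ \emph{admits} it if $M(t)/t^{\rho(t)}$ lies between two positive constants for large $t$.

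\subsection{Asymptotic expansions and summability}

On the Riemann surface $\mathcal R$ of the logarithm we consider the sectors
$$
S(d,\ga,r)=\{z:|\arg z-d|<\pi\ga/2,\ |z|<r\},\qquad S_\ga(r)=S(0,\ga,r),\qquad S_\ga=S_\ga(\infty).
$$
Let $T$ be a sector or an interval $(0,r)$. For a function $f$ on $T$ and a series $\hat f=\sum a_nz^n$, put
$$
\|f\|_{T,A}=\sup_{z\in T,\ j\in\N_0}\frac{|f(z)-\sum_{n<j}a_nz^n|}{A^jM_j|z|^j}.
$$
If this is finite, then $f$ determines its \emph{expansion} $\hat f$, and $|a_n|\le\|f\|_{T,A}A^nM_n$. Taking $j=0$ gives $|f|\le\|f\|_{T,A}$ on $T$.

Following \cite{JSS19}, we consider three classes of holomorphic functions in $S_\ga$:
\begin{itemize}
\item $f\in\cA_{\M}(S_\ga)$ if $|f^{(j)}|\le CA^jj!M_j$ in $S_\ga$ for some $C,A$ and all $j$;
\item $f\in\tA^u_{\M}(S_\ga)$ if $\|f\|_{S_\ga,A}<\infty$ for some $A$;
\item $f\in\tA_{\M}(S_\ga)$ if for all $\de<\ga$ and $r<\infty$ there is $A$ with $\|f\|_{S_\de(r),A}<\infty$.
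\end{itemize}
The formulas of Taylor and Cauchy give
\begin{equation}\label{eqincl}
\tA^u_{\M}(S_{\ga'})|_{S_\ga}\subseteq\cA_{\M}(S_\ga)\subseteq\tA^u_{\M}(S_\ga)\subseteq\tA_{\M}(S_\ga),\qquad\ga<\ga'.
\end{equation}
The \emph{Borel map} $f\mapsto\hat f$ sends each class into the space $\C[[z]]_{\M}$ of series with $|a_n|\le CA^nM_n$ for some $C,A$. We shall use \emph{Watson's Lemma} \cite[Cor.\ 3.16]{JSS19}: in a sector of opening greater than $\pi\om(\M)$, a holomorphic function with $\|f\|_{T,A}<\infty$ and null expansion vanishes identically.

\begin{defi}\label{defMoment}
Suppose $0<\om(\M)<\infty$. A series $\hat f$ is \emph{$\M$-summable in direction $d\in\R$} if it is the expansion of a holomorphic function $f$ with $\|f\|_{T,A}<\infty$, for some $A$ and some $T=S(d,\ga,r)$ with $\ga>\om(\M)$.

A sequence $\mu=(\mu_n)_{n\in\N_0}$ of nonzero complex numbers is a \emph{moment method for $\M$} if, for every $\hat f=\sum a_nz^n$ and every $d$, the following are equivalent:
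\begin{enumerate}[(i)]
\item $\hat f$ is $\M$-summable in direction $d$.
\item $B_\mu\hat f(u):=\sum a_nu^n/\mu_n$ converges near $0$, and its sum continues analytically to an unbounded sector bisected by $d$, where it is bounded by $Ce^{M(K|u|)}$ for some $C,K$.
\end{enumerate}
\end{defi}

Let $\M$ be strongly regular with $\om=\om(\M)<2$. A \emph{kernel of $\M$-summability} \cite[Sect.\ 3]{LMS15} is a holomorphic function $\mathsf e$ in $S_\om$, positive on $(0,\infty)$, with two properties.
\begin{itemize}
\item The function $\mathsf e(z)/z$ is locally uniformly integrable at $0$, and in each $S_\de$, $\de<\om$, one has $|\mathsf e(z)|\le Ce^{-M(|z|/K)}$ for some $C,K$.
\item With $\mu_n=\int_0^\infty t^{n-1}\mathsf e(t)\,dt$, the function $\mathsf E(z)=\sum z^n/\mu_n$ is entire and bounded by $Ce^{M(K|z|)}$ for some $C,K$. Moreover, $\mathsf E(1/z)/z$ is locally uniformly integrable at $0$ outside $\overline{S_\om}$.
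\end{itemize}
For $\om\ge2$, kernels are the functions $\tilde{\mathsf e}(z^{1/s})/s$, where $s>\om/2$ and $\tilde{\mathsf e}$ is a kernel for $(M_p^{1/s})$. These notions do not change if $\M$ is replaced by an equivalent weight sequence.

\begin{theo}[\cite{LMS15}, Sections 3 and 4]\label{thLMS}
Let $\M$ be strongly regular. If $d_{\M}$ is a proximate order, then kernels of $\M$-summability exist. The moments of any kernel of $\M$-summability form a moment method for $\M$.
\end{theo}

\subsection{Two estimates of harmonic measure}

We need two cases of the two-constants theorem (see \cite[Ch.\ 4]{Ran}). Let $F$ be holomorphic and $b\ge0$.
\begin{enumerate}
\item[(H1)] If $\log|F|\le a$ in the right half-plane and $\log|F|\le a-b$ on $[s,\infty)$, then
$$\log|F(x)|\le a-\frac{2b}{\pi}\,\frac xs,\qquad 0<x<s.$$
\item[(H2)] Let $F$ be entire and $0<\de<2$. If $\log|F|\le a$ on the straight sides of $S_\de(R)$ and $\log|F|\le a+b$ on its arc, then
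$$\log|F(u)|\le a+\frac{4b}{\pi}\Big(\frac{|u|}{R}\Big)^{1/\de},\qquad u\in S_\de(R).$$
\end{enumerate}
Indeed, the harmonic measure of the slit in (H1) is $\frac2\pi\Rea\arcsin(\xi/s)$. That of the arc in (H2) is $\frac4\pi\Rea\arctan\zeta\le\frac4\pi|\zeta|$, where $\zeta=(u/R)^{1/\de}$.

\section{Sequences with one-sided regularity}

We first express $(h^\pm_\ga)$ in terms of the counting function.

\begin{lemma}\label{lemNu}
Let $\ga>0$.
\begin{enumerate}[(i)]
\item If $(h^-_\ga)$ holds, there is $C$ with $\limsup_{t\to\infty}\nu(\la t)/\nu(t)\le C\la^{1/\ga}$ for all $\la\ge1$.
\item $(h^+_\ga)$ holds if and only if there is $c>0$ with $\liminf_{t\to\infty}\nu(\la t)/\nu(t)\ge c\la^{1/\ga}$ for all $\la\ge1$.
\item If $\liminf_p m_{kp}/m_p>k^\ga$ for some integer $k\ge2$, then $\ga(\M)>\ga$. Moreover,
$$\ga<\ga(\M)\ \Longrightarrow\ (h^-_\ga)\ \Longrightarrow\ \ga\le\ga(\M).$$
\end{enumerate}
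\end{lemma}

\begin{proof}
(i) There is $c\in(0,1]$ such that, for each $k$, $m_{kp}\ge ck^\ga m_p$ for large $p$. Take $k=\lceil(\la/c)^{1/\ga}\rceil$ and $p=\nu(t)$. For large $t$ we get $m_{kp}\ge\la m_p>\la t$, so $\nu(\la t)\le k\nu(t)$.

(ii) Suppose that, for each $k$, $m_{kp}\le Ck^\ga m_p$ for large $p$. Given $\la\ge C$, take $k=\lfloor(\la/C)^{1/\ga}\rfloor$ and $p=\nu(t)-1$. For large $t$ we get $m_{kp}\le\la m_p\le\la t$, so $\nu(\la t)>k(\nu(t)-1)$. For $\la<C$ it suffices that $\nu(\la t)\ge\nu(t)$.

Conversely, we may assume $c\le1$. Given $k$, take $\la=(2k/c)^\ga$. For large $p$ we have $\nu(\la m_p)\ge k\nu(m_p)>kp$, that is, $m_{kp}\le\la m_p$.

(iii) There are $\ga'>\ga$ and $p_0\geq1$ with $m_{kp}\ge k^{\ga'}m_p$ for $p\ge p_0$. If $p\ge p_0$ and $k^ip\le q<k^{i+1}p$ with $i\in\N_0$, then
$$m_q\ge k^{i\ga'}m_p\ge k^{-\ga'}(q/p)^{\ga'}m_p.$$
Thus $\ga(\M)\ge\ga'$. The first implication follows from the definition of $\ga(\M)$. For the second, apply what has just been proved to any exponent smaller than $\ga$ and a large $k$.
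\end{proof}

The next result supplies an analytic function which plays the role of those of L.~S.~Maergoiz \cite{Mae}, but which is required to control $\nu$ from one side only. Its two-sided part is a form of the Drasin--Seneta representation \cite{DS}.

\begin{prop}\label{propV}
Suppose $(h^-_\ga)$ holds. There is a holomorphic function $V$ on $\mathcal R$, positive on $(0,\infty)$, such that:
\begin{enumerate}[(I)]
\item $1/(2\ga)\le tV'(t)/V(t)\le2/\ga$ for $t>0$, and $tV'(t)/V(t)\to1/\ga$ as $t\to\infty$.
\item For every $\de<\ga$ there are $c_\de,C_\de>0$ with $\Rea V(w)\ge c_\de V(|w|)-C_\de$ in $S_\de$.
\item There is $C_0$ with $\nu(s)/V(s)\le C_0\,\nu(t)/V(t)$ whenever $s\ge t\ge m_0$.
\end{enumerate}
If $(h^+_\ga)$ also holds, $V$ may be chosen so that $\nu/V$ lies between two positive constants on $[m_0,\infty)$. In this case $\M$ admits a nonzero proximate order.
\end{prop}

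\begin{proof}
Put $q(x)=\log\nu(e^x)-x/\ga$ for $x\ge\log m_0$. There are $K>0$ and a strictly increasing sequence $X_l\to\infty$ such that
$$
q(x+y)-q(x)\le K,\qquad x\ge X_l,\quad 0\le y\le l,\quad l\in\N.
$$
For integer $y$ this follows from Lemma~\ref{lemNu}(i). It extends to real $y$, after enlarging $K$, because $q(x)+x/\ga$ is nondecreasing. If $(h^+_\ga)$ holds as well, which we call the two-sided case, Lemma~\ref{lemNu}(ii) gives the same bound for $|q(x+y)-q(x)|$.

Fix an integer $l_0\ge2\ga K$. Let $x_0=X_{l_0}$ and $x_{i+1}=x_i+l_i$, where $l_i$ is the largest $l$ with $X_l\le x_i$. Then $l_i\ge l_0$ and $l_i\to\infty$. Let $\phi$ be continuous, null on $(-\infty,x_0]$ and affine on each $[x_i,x_{i+1}]$. Its increment on that interval is taken to be $K$ or, in the two-sided case, $q(x_{i+1})-q(x_i)$. In both cases $|\phi'|\le1/(2\ga)$, and $\phi'(x)\to0$ as $x\to\infty$.

In the two-sided case $|q-\phi-q(x_0)|\le2K$ on $[x_0,\infty)$. In the other case, let $x\le y$ with $x\in[x_i,x_{i+1}]$ and $y\in[x_j,x_{j+1}]$. Then
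$$
q(y)-q(x)\le(j-i+1)K\le\phi(y)-\phi(x)+2K .
$$
Note also that $q$ is bounded on $[\log m_0,x_0]$.

Now define
$$
\Phi(\zeta)=\frac1{\sqrt\pi}\int_{\R}\phi(x)e^{-(\zeta-x)^2}dx,\qquad V(w)=w^{1/\ga}e^{\Phi(\log w)}.
$$
Since $\phi$ is Lipschitz, $\Phi$ is entire and $\Phi-\phi$ is bounded on $\R$. This gives (III) and, in the two-sided case, the bounds for $\nu/V$. Moreover,
$$
|\Phi'(x+iy)|\le\frac{e^{y^2}}{\sqrt\pi}\int_{\R}|\phi'(x+s)|e^{-s^2}ds .
$$
This proves (I). It also shows that $V(re^{i\theta})/V(r)$ is bounded for $|\theta|\le\pi\ga/2$ and $r>0$, and that it tends to $e^{i\theta/\ga}$, uniformly in $\theta$, as $r\to\infty$. As $V$ is increasing on $(0,\infty)$, (II) follows.

From (I) we obtain, for $t>0$ and $A\ge1$,
\begin{equation}\label{eqVint}
\frac\ga2\,V(t)\le\int_0^tV(s)\frac{ds}{s}\le2\ga V(t),\qquad V(t/A)\le A^{-1/(2\ga)}V(t).
\end{equation}
So, in the two-sided case, \eqref{eqM} shows that $M(t)/V(t)$ lies between two positive constants for large $t$. Finally, let $\rho(t)=\log V(t)/\log t$ and $x=\log t$. Then $\rho(t)=1/\ga+\Phi(x)/x\to1/\ga$ and $t\rho'(t)\log t=\Phi'(x)-\Phi(x)/x\to0$, so $\rho$ is a nonzero proximate order.
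\end{proof}

\section{Sequences for which the Borel map is surjective}

\subsection{Necessary conditions}

We shall only need to realize the monomials $M_nz^n$ as expansions, with bounds independent of $n$. The following property will be deduced both from surjectivity and from the existence of a moment method.

\begin{defi}
$\M$ has \emph{property $(B_\ga)$} if there is $A_0\ge1$ such that the following holds for every $\de\in(0,\ga)$. There exist $r>0$, $A,Q\ge1$ and holomorphic functions $f_n$ in $S_\de(r)$, $n\in\N$, with expansion $M_nz^n$, such that
$$
\|f_n\|_{S_\de(r),A}\le Q\quad\text{and}\quad\|f_n\|_{(0,r),A_0}\le Q,\qquad n\in\N.
$$
\end{defi}

It is essential that $A_0$ does not depend on $\de$.

Suppose that the $f_n$ have expansion $M_nz^n$ and that $\|f_n\|_{T,A}\le Q$ for all $n$, with $A,Q\ge1$. Put $H_n(w)=1-w^nf_n(1/w)/M_n$. For $1/w\in T$ the definition of the norm reads
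\begin{equation}\label{eqH}
|1-H_n(w)|\le\frac{QA^jM_j|w|^{n-j}}{M_n}\quad(j\le n),\qquad
|H_n(w)|\le\frac{QA^jM_j|w|^{n-j}}{M_n}\quad(j>n).
\end{equation}
Take $n=2p$, $j=p$ and $w=m_p/(2A)$. As $M_{2p}/M_p\ge m_p^p$, the first bound is at most $Q2^{-p}$. Hence, if $T$ contains an interval $(0,r)$,
\begin{equation}\label{eqHlow}
|H_{2p}(m_p/(2A))|\ge1/2\qquad\text{for large }p.
\end{equation}

\begin{prop}\label{propIndex}
Suppose there are holomorphic functions $f_n$ in $S_\ga(r)$, with expansion $M_nz^n$, such that $\sup_n\|f_n\|_{S_\ga(r),A}<\infty$ for some $A$. Then $\ga<\ga(\M)$. In particular, $(B_\ga)$ implies $\ga\le\ga(\M)$.
\end{prop}

\begin{proof}
We may assume $A\ge1$ and that the norms are at most $Q\ge1$. Let $p$ be large, $n=2p$ and $t=m_p/(2A)$. By \eqref{eqH},
$$
|H_n(w)|\le2QA^n\prod_{i=n}^{j-1}\frac{Am_i}{|w|},\qquad j\ge n.
$$
The best choice of $j$ gives
$$
\log|H_n(w)|\le\log(2QA^n)-\sum_{i\ge n}\log^+\frac{|w|}{Am_i},\qquad w\in S_\ga,\ |w|>1/r.
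$$
Let $R=2r^{-1/\ga}$. As a function of $\xi=w^{1/\ga}-R$, $H_n$ is bounded and holomorphic in the closed right half-plane, and $|w|\ge|y|^\ga$ at $\xi=iy$. The point $t$ corresponds to $x=t^{1/\ga}-R\ge t^{1/\ga}/2$. For $i\ge n$ put $y_i=(Am_i)^{1/\ga}\ge x$. Then
$$
\frac1\pi\int_{\R}\frac{x}{x^2+y^2}\,\ga\log^+\frac{|y|}{y_i}\,dy\ge\frac{\ga x}{\pi}\int_{y_i}^\infty\frac{\log(y/y_i)}{y^2}\,dy=\frac{\ga x}{\pi y_i}.
$$
Poisson's inequality for $\log|H_n|$, together with \eqref{eqHlow}, yields
$$
\frac{\ga}{2\pi}\sum_{i\ge2p}\Big(\frac{m_p}{2A^2m_i}\Big)^{1/\ga}\le\log(4QA^{2p}).
$$
Adding the terms with $p\le i<2p$, we find $C\ge1$ such that, for large $p$,
$$\Sigma_p:=\sum_{i\ge p}m_i^{-1/\ga}\le Cp\,m_p^{-1/\ga}.$$

This inequality is known to imply $\ga<\ga(\M)$ \cite{JSSind}; we include the short argument. It gives $\Sigma_{p+1}\le(1-1/(Cp))\Sigma_p$, and therefore
$$
kp\,m_{2kp}^{-1/\ga}\le\Sigma_{kp}\le k^{-1/C}\Sigma_p\le Ck^{-1/C}p\,m_p^{-1/\ga}.
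$$
Thus $\liminf_pm_{2kp}/m_p\ge(k^{1+1/C}/C)^\ga$. This exceeds $(2k)^\ga$ for large $k$, and Lemma~\ref{lemNu}(iii) applies.
\end{proof}

\begin{prop}\label{propLower}
If $\M$ has (mg) and property $(B_\ga)$, then $(h^-_\ga)$ holds.
\end{prop}

\begin{proof}
Let $K=\sup_{n\ge1}m_n/M_n^{1/n}$, which is finite by \eqref{eqmg}. Fix an integer $k\ge4$ and $\de<\ga$, and take $r$, $Q$ and $f_n$ from $(B_\ga)$. For large $p$ put
$$
n=2p,\qquad t=\frac{m_p}{2A_0},\qquad s=eA_0^2m_{kp},\qquad
F(w)=H_n(w)\Big(1+\Big(\frac{Kw}{m_n}\Big)^{1/\ga}\Big)^{-\ga n},
$$
where $w\in S_\de$ and $|w|>1/r$.

The case $j=0$ of \eqref{eqH} does not involve $A$, and gives $|H_n(w)|\le2Q\max\{1,K|w|/m_n\}^n$. Since $|1+\zeta|\ge\max\{1,|\zeta|\}$ for $\Rea\zeta\ge0$, we get $|F|\le2Q$ and $|F|\le|H_n|$.

On the positive axis, \eqref{eqH} and \eqref{eqHlow} hold with $A_0$ in place of $A$. Take $j=kp$, so that $j-n\ge j/2$. Then
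$$
|F(x)|\le QA_0^j(m_j/x)^{j-n}\le Qe^{-kp/2}\quad(x\ge s),\qquad |F(t)|\ge\tfrac12(1+K^{1/\ga})^{-2\ga p}.
$$
Apply (H1) in the variable $\xi=w^{1/\de}-r^{-1/\de}$. For large $p$, the quotient of the values of $\xi$ at $t$ and at $s$ is at least $\frac12(t/s)^{1/\de}$. Hence
$$
\frac{kp}{2\pi}\Big(\frac{m_p}{2eA_0^3m_{kp}}\Big)^{1/\de}\le\log(4Q)+2\ga p\log(1+K^{1/\ga}).
$$
On dividing by $p$ and letting $p\to\infty$, the constant $Q$ disappears:
$$
\liminf_{p\to\infty}\frac{m_{kp}}{m_p}\ge\frac{(k/D)^\de}{2eA_0^3},\qquad D=4\pi\ga\log(1+K^{1/\ga}).
$$
Neither $A_0$ nor $D$ depends on $k$ or $\de$, so we may let $\de\to\ga$. The values $k<4$ are covered by the monotonicity of $(m_p)$.
\end{proof}

\subsection{Construction of functions with a prescribed expansion}

As in Ritt's classical proof, we cut off each term of the series separately. The cut-off functions are truncated moments of flat functions, as in \cite{LMS12,Sanz,JMSS}. Here, however, each term has its own flat function, multiplied by a Gaussian factor in $\log w$. This removes the need for an upper bound on $m_p$.

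\begin{prop}\label{propRitt}
Suppose $(h^-_\ga)$ holds. Every $\hat f\in\C[[z]]_{\M}$ is the expansion of a holomorphic function $f$ in $S_\ga$ which belongs to $\tA^u_{\M}(S_\de)$ for all $\de<\ga$.
\end{prop}

\begin{proof}
Take $V$ from Proposition~\ref{propV}. For $n\in\N_0$ put
$$
\tau_n=\frac{\nu(m_n)}{V(m_n)},\qquad G_n(w)=\exp\big(-M(m_n)-\tau_nV(w)\big).
$$
By (III), $\tau_n\le C_0\tau_0$, and $\nu(s)\le C_0\tau_nV(s)$ for $s\ge m_n$. So \eqref{eqM} and \eqref{eqVint} give
$$
M(s/A)\le M(m_n)+2\ga C_0A^{-1/(2\ga)}\tau_nV(s),\qquad s>0,\ A\ge1.
$$
Given $\de<\ga$, choose $A=A_\de\ge1$ with $2\ga C_0A^{-1/(2\ga)}\le c_\de$, and let $Q=\exp(C_0\tau_0C_\de)$. By (II),
\begin{equation}\label{eqG}
|G_n(w)|\le Qe^{-M(|w|/A)}\le QA^jM_j|w|^{-j},\qquad w\in S_\de,\quad j,n\in\N_0 .
\end{equation}

Define
$$
\Psi_n(w)=w^nG_n(w)e^{-\log^2(w/m_n)},\qquad I_n=\int_0^\infty\Psi_n(x)\frac{dx}{x}.
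$$
The integral is finite by \eqref{eqG} with $j=n$, and its integrand is positive. By \eqref{eqM}, on $[m_n/e,m_n]$ we have $\Psi_n(x)\ge M_ne^{-n-\nu(m_n)-1}$. Condition $(h^-_\ga)$ gives an integer $k$ with $m_{kn}>m_n$, hence $\nu(m_n)\le kn$, for large $n$. Therefore there is $b>0$, independent of $\de$, with $I_n\ge b^{n+1}M_n$ for all $n$.

Integrating along the ray through $w\in S_\ga$, put
$$
g_n(w)=\frac1{I_n}\int_0^w\Psi_n(s)\frac{ds}{s},\qquad\text{so that}\qquad 1-g_n(w)=\frac1{I_n}\int_w^\infty\Psi_n(s)\frac{ds}{s}.
$$
The second formula and the holomorphy of $g_n$ follow from Cauchy's theorem, since $\Psi_n$ has Gaussian decay in $\log|s|$, uniformly in each $S_\de$.

On every ray in $S_\ga$, the integral of $|e^{-\log^2(s/m_n)}|$ against $|ds|/|s|$ is at most $D=\sqrt\pi\,e^{\pi^2\ga^2/4}$. Use \eqref{eqG} in the first integral when $j\le n$, and in the second when $j>n$. For $w\in S_\de$, this bounds $|g_n(w)|$ and $|1-g_n(w)|$, respectively, by $DQA^jM_j|w|^{n-j}/I_n$. In other words, $f_n(z)=z^ng_n(1/z)$ has expansion $z^n$, and
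$$
\|f_n\|_{S_\de,A}\le\frac{DQ}{b^{n+1}M_n}.
$$
If $|a_n|\le C(b/2)^nM_n$, the series $f=\sum a_nf_n$ converges in each of these norms, and $f$ has expansion $\sum a_nz^n$. A dilation of $z$ reduces every element of $\C[[z]]_{\M}$ to this case.
\end{proof}

\subsection{Characterization of surjectivity}

\begin{theo}\label{thBorel}
Let $\M$ be a weight sequence and $\ga>0$.
\begin{enumerate}[(i)]
\item On each of $\cA_{\M}(S_\ga)$ and $\tA^u_{\M}(S_\ga)$, the Borel map is onto $\C[[z]]_{\M}$ if and only if $\ga<\ga(\M)$.
\item On $\tA_{\M}(S_\ga)$ it is onto if $(h^-_\ga)$ holds, in particular if $\ga<\ga(\M)$. It is not onto if $\ga>\ga(\M)$.
\item If $\M$ has (mg), it is onto on $\tA_{\M}(S_\ga)$ if and only if $(h^-_\ga)$ holds.
\end{enumerate}
\end{theo}

\begin{proof}
The sufficiency statements follow from Proposition~\ref{propRitt}, Lemma~\ref{lemNu}(iii) and \eqref{eqincl}. For (i), the proposition is applied with an exponent in $(\ga,\ga(\M))$.

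For necessity, let $X$ be the Banach space of series with norm $\sup_n|a_n|/M_n$. For $\de\le\ga$ and $A_0,A\in\N$, let $Y(\de,A_0,A)$ consist of those $\hat f\in X$ which are the expansion of a holomorphic function $f$ in $S_\de(1)$ with
$$\|f\|_{S_\de(1),A}\le A,\qquad\|f\|_{(0,1),A_0}\le A_0.$$
This set is absolutely convex, and it is closed by Montel's theorem. If it has an interior point, it therefore contains a ball centered at $0$. In particular it contains $\ep M_nz^n$ for some $\ep>0$ and all $n$.

Suppose the Borel map is onto on $\tA^u_{\M}(S_\ga)$, as it must be if it is onto on $\cA_{\M}(S_\ga)$. Then $X=\bigcup_AY(\ga,A,A)$. Baire's theorem and Proposition~\ref{propIndex} give $\ga<\ga(\M)$.

Suppose now that it is onto on $\tA_{\M}(S_\ga)$. Let $X_{A_0}$ be the set of $\hat f\in X$ having a preimage with $\|f\|_{(0,1),A_0}\le A_0$. These sets cover $X$, so we may fix $A_0\in\N$ for which $X_{A_0}$ is not meagre. For each $\de<\ga$ we have $X_{A_0}\subseteq\bigcup_AY(\de,A_0,A)$, so some $Y(\de,A_0,A)$ has an interior point. This proves $(B_\ga)$, and Propositions~\ref{propIndex} and~\ref{propLower} complete the proof.
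\end{proof}

\begin{rema}
One case is not decided by this theorem: the nonuniform class with $\ga=\ga(\M)$, when $\M$ has neither (mg) nor $(h^-_\ga)$. It plays no role in what follows.
\end{rema}

\section{Sequences admitting a moment method}

In this section $\om=\om(\M)\in(0,\infty)$. In the first two subsections $\mu$ is a moment method for $\M$.

\subsection{The lower estimate}

\begin{prop}\label{propMomB}
There is $K\ge1$ such that
\begin{equation}\label{eqmu}
K^{-n-1}M_n\le|\mu_n|\le K^{n+1}M_n,\qquad n\in\N_0.
\end{equation}
Moreover, $\M$ has property $(B_\om)$, and so $\ga(\M)=\om$.
\end{prop}

\begin{proof}
The convergent series $\sum z^n$ is $\M$-summable in every direction. Hence $\sum u^n/\mu_n$ continues to a sector around every direction, with the growth stated in Definition~\ref{defMoment}. Finitely many of these sectors cover the punctured plane. So the sum is entire and bounded by $Ce^{M(K|u|)}$ for some $C,K$. Cauchy's inequalities and \eqref{eqM} give $1/|\mu_n|\le CK^n/M_n$.

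Next consider $\hat\varphi=\sum\mu_nz^n$. Since $B_\mu\hat\varphi=1/(1-u)$, the series $\hat\varphi$ is $\M$-summable in every direction $d\in(0,2\pi)$. In particular $\hat\varphi\in\C[[z]]_{\M}$, which completes \eqref{eqmu} after enlarging $K$.

We now glue the sums of $\hat\varphi$. The sum in direction $d$ is defined, with finite norm, in a sector
$$T_d=\{z:|\arg z-d|<\pi\om/2+\ep_d,\ |z|<r_d\}.$$
Let $\max\{0,\om-2\}<\de<\om$ and $\eta=\pi(\om-\de)/2$. Cover $[\eta,2\pi-\eta]$ by a minimal finite family of intervals $(d-\ep_d,d+\ep_d)$, ordered from left to right, and give the corresponding sectors a common radius $r$. Consecutive sectors meet in an opening greater than $\pi\om$, so their sums agree there by Watson's Lemma. A point lying in two of the sectors lies in all the intermediate ones. We thus obtain a holomorphic function $\varphi_\de$ in $T=S(\pi,\de+2,r)$, with expansion $\hat\varphi$ and $\|\varphi_\de\|_{T,A}\le Q$ for some $A,Q$.

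Fix one admissible value $\de_0$, with corresponding constant $A_0$. For $\de\in(\de_0,\om)$, Watson's Lemma shows that $\varphi_\de$ and $\varphi_{\de_0}$ agree on their common domain. Decreasing $r$ and increasing $Q$, we may therefore assume that
$$\|\varphi_\de\|_{S(\pi,\de_0+2,r),A_0}\le Q.$$
Define
$$
f_n(z)=\frac1{2\pi}\int_0^{2\pi}e^{-in\theta}\varphi_\de(ze^{i\theta})\,d\theta,\qquad z\in S_\de(r).
$$
Applied to $\sum_{l<j}\mu_lz^l$, this average gives $\mu_nz^n$ if $j>n$, and $0$ otherwise. Hence $f_n$ has expansion $\mu_nz^n$, with $\|f_n\|_{S_\de(r),A}\le Q$ and $\|f_n\|_{(0,r),A_0}\le Q$.

The functions $M_nK^{-n}\mu_n^{-1}f_n(Kz)$ have expansion $M_nz^n$, and $|M_nK^{-n}\mu_n^{-1}|\le K$ by \eqref{eqmu}. This proves $(B_\om)$, with $KA_0$ in place of $A_0$; smaller values of $\de$ follow by restriction. Proposition~\ref{propIndex} gives $\om\le\ga(\M)$, and the opposite inequality always holds.
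\end{proof}

\subsection{The upper estimate}

We now apply $B_\mu$ to the dilations of a series of Euler type. The result is an entire function of known growth which is small outside a sector, and (H2) turns this into information on $\M$.

\begin{prop}\label{propUpper}
$\M$ satisfies $(h^+_\om)$.
\end{prop}

\begin{proof}
\emph{Step 1: an auxiliary sequence.} Choose $\alpha\in(0,\om)$ with $\kappa:=\om-\alpha<2$. By Proposition~\ref{propMomB}, $\alpha<\ga(\M)$. So $m_p/(p+1)^\alpha$ is almost increasing and tends to infinity. The numbers
$$\ell_p=\inf_{j\ge p}\frac{m_j}{(j+1)^\alpha}$$
are then the quotients of a weight sequence $\bL$, and $(p+1)^\alpha\ell_p/m_p$ lies between two positive constants. It therefore suffices to prove $(h^+_\kappa)$ for $\bL$.

By Stirling's formula, $\bL$ is equivalent to $(M_n/\Gamma(1+\alpha n))$. By \eqref{eqmu}, the coefficients of
$$
E(u)=\sum_{n\ge0}\frac{\Gamma(1+\alpha n)}{\mu_n}\,u^n
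$$
have modulus between $K^{-n-1}/L_n$ and $K^{n+1}/L_n$, for a new constant $K\ge1$. So $E$ is entire, and
\begin{equation}\label{eqEmax}
K^{-1}e^{L(r/K)}\le\max_{|u|=r}|E(u)|\le2Ke^{L(2Kr)},\qquad r>0.
\end{equation}

\emph{Step 2: $E$ is small outside a sector.} We claim that for every $\de\in(\kappa,2)$ and every $A>0$ there is $C$ such that
\begin{equation}\label{eqEsmall}
|E(u)|\le Ce^{L(|u|/A)},\qquad u\in\C\setminus S_\de .
\end{equation}

Put $\ep=(\de-\kappa)/2$ and $T=S_{\om+\ep}(1)$. Let $Z$ be the Banach space of holomorphic functions in $T$ with $\|f\|_{T,A}<\infty$. The expansion of each $f\in Z$ is $\M$-summable in direction $0$, so $B_\mu\hat f$ continues to a neighborhood of $[0,1]$. For $i\in\N$, let $Z_i$ be the set of $f\in Z$ for which $B_\mu\hat f$ continues to the $1/i$-neighborhood of $[0,1]$ and is bounded by $i$ there. These sets are absolutely convex and cover $Z$. They are closed, by Montel's theorem and the continuity of the coefficient functionals. By Baire's theorem one of them contains a ball centered at $0$, and hence
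\begin{equation}\label{eqcont}
|B_\mu\hat f(1)|\le C_A\|f\|_{T,A},\qquad f\in Z.
\end{equation}

Consider the function
$$\psi(z)=\int_0^\infty\frac{e^{-s}}{1+s^\alpha z}\,ds.$$
It continues to $S_{\alpha+2}$ on rotating the path to the ray $\arg s=-\arg z/(\alpha+2)$. Let $\beta=\alpha+2-\ep$. For $z\in S_\beta$ and $s$ on that ray, $|\arg s|$ stays away from $\pi/2$ and $|\arg(s^\alpha z)|$ stays away from $\pi$. Expanding $(1+s^\alpha z)^{-1}$ as a finite geometric sum with remainder, we find $D$ such that
$$
\Big|\psi(z)-\sum_{n<j}\Gamma(1+\alpha n)(-z)^n\Big|\le D^{j+1}\Gamma(1+\alpha j)|z|^j,\qquad z\in S_\beta,\ j\in\N_0.
$$
Let $v\ne0$ with $|\arg v|\le\pi(2-\de)/2$. Since $\om+\ep+2-\de=\beta$, we have $vT\subseteq S_\beta$. The function $f(z)=\psi(vz)$ then satisfies
$$
\|f\|_{T,A}\le\sup_j\frac{D^{j+1}\Gamma(1+\alpha j)|v|^j}{A^jM_j}\le D'e^{L(D'|v|/A)},
$$
with $D'$ independent of $A$ and $v$. Moreover $B_\mu\hat f(u)=E(-vu)$. So \eqref{eqcont} gives
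$$|E(-v)|\le C_AD'e^{L(D'|v|/A)}.$$
As $A$ is arbitrary and $-v$ runs over the nonzero points of $\C\setminus S_\de$, this proves \eqref{eqEsmall}.

\emph{Step 3: comparison.} Fix $\de\in(\kappa,2)$ and $\la\ge16K^2$, and put
$$
\eta=\frac4\pi\Big(\frac{2K^2}{\la}\Big)^{1/\de}\le\frac12 .
$$
For $t>0$ let $r=Kt$ and $R=\la t/(2K)$. Use \eqref{eqEmax}, and \eqref{eqEsmall} with $A=e\la$. There is $C_1$, independent of $t$, such that
\begin{align*}
\log|E(u)|&\le L(t/e)+C_1&&\text{if }|u|\le R\text{ and }u\notin S_\de,\\
\log|E(u)|&\le L(\la t)+C_1&&\text{if }|u|=R .
\end{align*}
By (H2), on the whole circle $|u|=r$ we have
$$\log|E(u)|\le L(t/e)+C_1+\eta\big(L(\la t)-L(t/e)\big).$$
Comparing with the lower bound in \eqref{eqEmax}, and writing $C_2=C_1+\log K$, we get
$$
(1-\eta)\big(L(t)-L(t/e)\big)\le C_2+\eta\big(L(\la t)-L(t)\big).
$$
Since $L(t)-L(t/e)\ge\nu_{\bL}(t/e)$ by \eqref{eqM}, it follows that
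\begin{equation}\label{eqkey}
\nu_{\bL}(t/e)\le2C_2+2\eta\big(L(\la t)-L(t)\big),\qquad t>0.
\end{equation}

We use this inequality twice. First, fix $\de$ and take $\la$ so large that $2\eta\log\la\le1/4$. As $L(\la t)-L(t)\le\nu_{\bL}(\la t)\log\la$, we obtain $\nu_{\bL}(e\la t)\ge2\nu_{\bL}(t)$ for large $t$. At $t=\ell_p$ this gives $\ell_{2p}\le e\la\ell_p$ for large $p$. So $\bL$ has (mg), and $L(t)\le C_3\nu_{\bL}(t)$ for some $C_3$ depending only on $\bL$.

Returning to \eqref{eqkey} with arbitrary $\de\in(\kappa,2)$ and $\la\ge16K^2$, we now get
$$
\liminf_{t\to\infty}\frac{\nu_{\bL}(e\la t)}{\nu_{\bL}(t)}\ge\frac1{2\eta C_3}=\frac{\pi}{8C_3}\Big(\frac{\la}{2K^2}\Big)^{1/\de}.
$$
The constants $K$ and $C_3$ do not depend on $\de$ or $\la$, so we may let $\de\to\kappa$. For dilation factors in $[1,16eK^2]$ the quotient is at least $1$. By Lemma~\ref{lemNu}(ii), $\bL$ satisfies $(h^+_\kappa)$.
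\end{proof}

\subsection{Characterization of the admissibility condition}

\begin{theo}\label{thMain}
Let $\M$ be a weight sequence with $0<\om(\M)<\infty$. The following are equivalent:
\begin{enumerate}
\item[(e)] $\M$ is equivalent to a weight sequence $\bL$ for which $d_{\bL}$ is a nonzero proximate order.
\item[(f)] $\M$ admits a nonzero proximate order.
\item[(h)] There are $\ga>0$ and $C\ge1$ such that, for every $k\in\N$,
$$
C^{-1}k^\ga\le\liminf_{p\to\infty}\frac{m_{kp}}{m_p}\le\limsup_{p\to\infty}\frac{m_{kp}}{m_p}\le Ck^\ga .
$$
\item[(k)] $\M$ is strongly regular and has a kernel of $\M$-summability.
\item[(m)] There is a moment method for $\M$.
\end{enumerate}
In this case the exponent in (h) is $\ga=\om(\M)$, and every moment method for $\M$ satisfies \eqref{eqmu}.
\end{theo}

\begin{proof}
(e) $\Rightarrow$ (k) By \cite[Cor.\ 3.10 and Remark 4.15]{JSS17}, $\bL$ and $\M$ are strongly regular. Theorem~\ref{thLMS} provides a kernel for $\bL$, which is also a kernel for $\M$.

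(k) $\Rightarrow$ (m) This is the second part of Theorem~\ref{thLMS}.

(m) $\Rightarrow$ (h) Let $\om=\om(\M)$. Proposition~\ref{propUpper} gives $(h^+_\om)$. Taking $k=2$ there and using \eqref{eqmg}, we see that $\M$ has (mg). Proposition~\ref{propMomB} gives $(B_\om)$, so $(h^-_\om)$ follows from Proposition~\ref{propLower}.

(h) $\Rightarrow$ (f) This is the last part of Proposition~\ref{propV}.

(f) $\Rightarrow$ (e) This is Theorem~\ref{thJSS}.

Condition (h) can hold for at most one exponent, which must then be $\om$. The last assertion is contained in Proposition~\ref{propMomB}.
\end{proof}

\begin{rema}
Each of (e), (f), (h) and (k) implies $0<\om(\M)<\infty$, so these four conditions are equivalent for all weight sequences. The assumption on $\om(\M)$ enters only through the definition of (m).
\end{rema}

Our last examples show that neither half of (h) can be omitted, and that the indices $\ga(\M)$ and $\om(\M)$ do not decide either of the problems considered here.

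\begin{exam}\label{exPM}
Fix $\om>0$ and define, for $x\ge0$,
$$
\chi(x)=\frac\om2\sum_{j\ge1}\min\Big\{j,\ \sqrt{1+(x-j^3)^+}-1\Big\}.
$$
The $j$-th term varies only on $[j^3,j^3+j^2+2j]$. These intervals are disjoint, and the gaps between them tend to infinity. Hence $\chi$ is Lipschitz, with $0\le\chi'\le\om/4$ almost everywhere, and $\chi(x)=O(x^{2/3})$. For fixed $y\ge0$, concavity of the square root gives
$$
\liminf_{x\to\infty}\big(\chi(x+y)-\chi(x)\big)=0,\qquad
\limsup_{x\to\infty}\big(\chi(x+y)-\chi(x)\big)=\frac\om2\big(\sqrt{1+y}-1\big).
$$
Let $\M^\pm$ be the weight sequences with quotients
$$m^\pm_p=(p+1)^\om e^{\pm\chi(\log(p+1))},$$
and put $\theta_k=\exp\big(\frac\om2(\sqrt{1+\log k}-1)\big)$. The lower and upper limits of $m^\pm_{kp}/(k^\om m^\pm_p)$ as $p\to\infty$ are $1$ and $\theta_k$ for $\M^+$. They are $1/\theta_k$ and $1$ for $\M^-$.

We have $\log m_p^\pm/\log p\to\om$ and $\theta_k=k^{o(1)}$. By \eqref{eqmg} and Lemma~\ref{lemNu}(iii), both sequences are strongly regular, with $\ga(\M^\pm)=\om(\M^\pm)=\om$. Since $\theta_k\to\infty$, the sequence $\M^+$ satisfies only $(h^-_\om)$, and $\M^-$ satisfies only $(h^+_\om)$.

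By Theorem~\ref{thMain}, neither sequence has a moment method, nor a kernel of summability. By Theorem~\ref{thBorel}, the Borel map is surjective on $\tA_{\M^+}(S_\om)$ and is not surjective on $\tA_{\M^-}(S_\om)$.
\end{exam}

\begin{exam}
The strongly regular sequences in \cite[Examples 4.16 and 4.18]{JSS17} do not admit a nonzero proximate order. So they have no moment method.

The first has $\ga(\M)=1$ and $\liminf_pm_{2p}/m_p=2$. Hence $\liminf_pm_{kp}/m_p\ge k/2$ for all $k$, which gives $(h^-_1)$. The second has $\ga(\M)=2$ and $m_p/m_{p-1}\ge e^{2/p}$, which gives $(h^-_2)$. For both, the Borel map is therefore surjective on $\tA_{\M}(S_\ga)$ exactly when $\ga\le\ga(\M)$.
\end{exam}

\end{document}
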